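\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dH}{\mathrm{d}_H}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\hB}{\hat{\mathbf{B}}}
\newcommand{\cB}{\hat{\mathcal{B}}}
\newcommand{\y}{\mathbf{y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Optimal block-diagonal covariance selection]{Optimal oracle inequalities for block-diagonal covariance selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A block-diagonal approximation of the covariance matrix splits a large Gaussian graphical model into small ones. We study the selection of the blocks by penalized maximum likelihood, among partitions that may depend on the data. For $n$ observations of $p$ variables and a partition with $K$ blocks and $D$ free covariances, the right penalty is of order $(D+(p-K)\log p)/n$. We prove an oracle inequality with the Kullback--Leibler divergence on both sides, a leading constant arbitrarily close to one, and no assumption on the eigenvalues. A Hellinger version holds for every density. These results improve the penalty, the remainder and the assumptions of an inequality of Devijver and Gallopin, and a matching lower bound identifies the minimax risk. We then ask whether this risk can be reached efficiently. Thresholding the sample covariance loses a factor $\log p$. A linear program is optimal in polynomial time for blocks of bounded size, and another is optimal in time $p^{O(\log p)}$ for arbitrary blocks with bounded spectrum. Under a planted clique hypothesis, no polynomial-time estimator is optimal for all block sizes.
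\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Gaussian graphical model encodes the conditional dependencies among $p$ variables in the support of the inverse covariance matrix, which is commonly estimated by the graphical lasso \cite{FHT08}. When the sample size $n$ is small compared with $p$, it helps to split the variables first into nearly independent groups. The connected components of the graphical lasso solution are those of the thresholded sample covariance matrix \cite{WFS11,MH12}, and \cite{TWS15} proposed to treat the search for the groups as a separate step.

Devijver and Gallopin \cite{DG18} cast this step as a model selection problem. Their Theorem 3.1 bounds the Hellinger risk of a penalized maximum likelihood estimator by a multiple of the best trade-off between a Kullback--Leibler bias and a penalty, plus a remainder $(1\vee\tau)p\log(p)/n$. The penalty is at least of order $D_\B\log(p)/n$, where $D_\B$ is the number of free covariances of the partition $\B$. It depends on bounds imposed on the eigenvalues, and the true density must be dominated by $e^\tau$ times a near-best approximation in every model. Broto et al.\ \cite{BBCM22} observed that the bound is void unless $p/n$ is small. They obtained asymptotic results for $p/n\to y\in(0,1)$, with bounded blocks and bounded eigenvalues.

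Other results apply to this problem without being specific to it. Verzelen \cite{Ver10} proved a Kullback--Leibler oracle inequality without eigenvalue bounds for sparse Cholesky factors. It concerns fixed collections, has an unspecified leading constant, and charges a logarithmic factor to each coefficient when the support is unknown. Devroye, Mehrabian and Reddad \cite{DMR20} found the total variation minimax rate for a known graph, and bounds within a logarithmic factor for an unknown one. Pujol \cite{Puj22} selects a partition by hold-out in a nonparametric setting. Finally, general constructions such as progressive mixtures \cite{YB99,Cat04} and $\rho$-estimators \cite{BBS17} handle any fixed collection of models. With sample splitting, a progressive mixture over all partitions reaches the rate below, even with leading constant one. It does not select a partition, however, and it has exponentially many components.

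In this paper, we show that the complexity of a partition $\B$ with $K$ blocks is
\begin{equation}\label{Delta}
\Delta(\B)=D_\B+(p-K)\log p .
\end{equation}
The logarithm is thus paid at most once per variable, rather than once per covariance. For blocks of size $m$, this gains a factor of order $m\wedge\log p$ over \cite{DG18}. We prove oracle inequalities with penalty of order $\Delta(\B)/n$ over an arbitrary data-dependent collection, without eigenvalue bounds and without $\tau$, and we show that $\Delta(\B)/n$ is the minimax risk. The main tool is a decomposition of the log-likelihood ratio into one term per block, whose fluctuations are controlled by that block's own share of the bias. It rests on the chain rule, as does \cite{Ver10}. Because it is linear in the blocks, it also applies to a linear programming relaxation.

Section~\ref{Method} describes the procedure and Section~\ref{Theory} states the statistical results. Section~\ref{Comp} deals with computation, and Section~\ref{Disc} lists what remains open. The proofs are gathered in Section~\ref{Proofs}.

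\section{A penalized criterion for block-diagonal structures}\label{Method}

Let $\y_1,\dots,\y_n$ be independent observations from a density $f^\star$ on $\mathbb R^p$, with $n\ge8$ and $p\ge2$, and let $S=n^{-1}\sum_i\y_i\y_i^\top$. We write $\phi_\Gamma$ for the centered normal density with covariance $\Gamma$. For $T\subset\{1,\dots,p\}$, $\Gamma_T$ is the principal submatrix indexed by $T$. For a partition $\B$, $\Gamma_\B$ is obtained by setting to zero the entries outside the blocks. With
\[
\Delta_T=\binom{|T|}2+(|T|-1)\log p,
\]
we have $D_\B=\sum_{T\in\B}\binom{|T|}2$ and $\Delta(\B)=\sum_{T\in\B}\Delta_T$.

The model $F_\B$ consists of the densities $\phi_\Gamma$ with $\Gamma=\Gamma_\B$ positive definite. We treat two versions at once, indexed by $\nu\in\{0,1\}$. If $\nu=1$, there is no further constraint. If $\nu=0$, the variables that form singletons have variance one; this suits the setting of \cite[Section 2]{DG18}, where the true variances equal one. The maximum likelihood estimator $\hat f_\B$ has diagonal blocks $\hat\Sigma_T=S_T$, except that $\hat\Sigma_{\{j\}}=1$ when $\nu=0$. The procedure is the following.
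\begin{enumerate}
\item[(a)] Build a nonempty collection $\cB$ of partitions, as any measurable function of the sample.
\item[(b)] With $\gamma_n(f)=-n^{-1}\sum_i\log f(\y_i)$, select
\begin{equation}\label{select}
\hB\in\operatorname*{argmin}_{\B\in\cB}\big\{\gamma_n(\hat f_\B)+\pen(\B)\big\},
\qquad \pen(\B)=\kappa\,\frac{\Delta(\B)}n .
\end{equation}
\end{enumerate}
One may take all partitions whose blocks have a permitted size. One may also keep only those on the \emph{threshold path} used in \cite{DG18}, which consists of the partitions $\B_\lambda$, $\lambda\ge0$, into connected components of the graph $\{\{i,j\}:|S_{ij}|>\lambda\}$.

\section{Oracle inequalities and minimax risk}\label{Theory}

We write $\KL(f,g)=\int f\log(f/g)$, $\KL(f,F)=\inf_{g\in F}\KL(f,g)$ and $\dH^2(f,g)=\frac12\int(\sqrt f-\sqrt g)^2$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line, and $\kappa_0$ is a sufficiently large absolute constant.

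\begin{theorem}\label{thKL}
Let $f^\star=\phi_\Sigma$, where $\Sigma$ is any positive definite matrix, with unit diagonal if $\nu=0$. Suppose that the partitions in $\cB$ have blocks of size at most $n/4$, and define $\hB$ by \eqref{select} with $\kappa\ge\kappa_0$. Let $\hat f$ be either
\begin{enumerate}
\item[(i)] the estimator $\hat f_{\hB}$, provided that every block $T$ with $|T|\ge2$ occurring in $\cB$ satisfies $|T|\log p\le n$; or
\item[(ii)] the maximum likelihood estimator in $F_{\hB}$ computed from a second, independent sample of size $n$, with no further condition.
\end{enumerate}
Then
\begin{equation}\label{oracle}
\E\KL(f^\star,\hat f)\le
\E\min_{\B\in\cB}\Big\{\Big(1+\frac{\kappa_0}{\kappa}\Big)\KL(f^\star,F_\B)+2\pen(\B)\Big\}
+C\,\frac{\kappa+\nu p}n .
\end{equation}
\end{theorem}

The loss is unbounded, so \eqref{oracle} remains informative when $p$ is much larger than $n$. The term $\nu p/n$ is the cost of estimating $p$ variances.

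Two features of the statement cannot be removed. First, the maximum likelihood estimator needs a size condition as in (i), a phenomenon studied in \cite{Ver12}. Indeed, let $\Sigma=I$. With probability at least $1/2$, half of the columns of the data matrix have norm at most $2\sqrt n$, and by a volume argument two of them lie within $C\sqrt n\,p^{-1/n}$ of each other. Let $\cB$ contain only the partition that joins this pair. The bias is zero and the penalty is $\kappa(1+\log p)/n$, but the loss is at least $cp^{2/n}$ when $\log(p)/n$ is large.

Second, as in other selection problems \cite{JRT08}, a leading constant $1+\epsilon$ forces a remainder of order $1/(\epsilon n)$. Take $p=3$, $\Sigma_{23}=0$ and $(\Sigma_{12},\Sigma_{13})=(r\pm n^{-1/2},r\mp n^{-1/2})$, with $2n^{-1/2}\le r\le1/4$. The two sample laws are at bounded divergence. Under one of them, any rule therefore picks the worse of the partitions $12|3$ and $13|2$ with probability at least $c$. The two biases are of order $r^2$ and differ by at least $cr/\sqrt n$. For small $\epsilon$ and large $n$, it suffices to take $r$ equal to a small multiple of $1/(\epsilon\sqrt n)$.

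The next theorem drops the Gaussian assumption. Since $\dH\le1$, partitions with a penalty larger than one are of no use here.

\begin{theorem}\label{thH}
Let $f^\star$ be any density, let $\cB$ be any collection as in step (a), and let $\pen(\B)\ge\kappa_0\Delta(\B)/n$ be any penalty. Let $\hB$ minimize $\gamma_n(\hat f_\B)+\pen(\B)$ over the $\B\in\cB$ with $\pen(\B)\le1$, and set $\hat f=\hat f_{\hB}$ (or $\hat f=\phi_I$ if there is no such $\B$). Then
\[
\E\,\dH^2(f^\star,\hat f)\le C\,\E\min_{\B\in\cB}\big\{\KL(f^\star,F_\B)+\pen(\B)\big\}+C\,\frac{1+\nu p}n .
\]
The same holds if each $F_\B$ is replaced by a subset on which the likelihood attains its maximum.
\end{theorem}

The last sentence covers the models with bounded eigenvalues of \cite{DG18}, and the constants do not depend on those bounds.

We now show that the penalty has the optimal order for every list of block sizes. Let $\mathcal C_\B$ be the set of positive definite correlation matrices that are block-diagonal for some partition with the same block sizes as $\B$.

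\begin{theorem}\label{thLow}
For every partition $\B$ and every density estimator $\hat f$,
\[
\sup_{\Sigma\in\mathcal C_\B}\E\,\dH^2(\phi_\Sigma,\hat f)\ge c\Big(1\wedge\frac{\Delta(\B)}n\Big).
\]
If the blocks of $\B$ have size at most $n$, then also
\[
\sup_{\Sigma\in\mathcal C_\B}\E\KL(\phi_\Sigma,\hat f)\ge c\,\frac{\Delta(\B)}n .
\]
When $\log p\le n$, the suprema may be restricted to matrices with spectrum in $[1/2,2]$.
\end{theorem}

\begin{corollary}\label{corMinimax}
Let $D_\B\ge1$. The minimax squared Hellinger risk over $\mathcal C_\B$ is of order $1\wedge\Delta(\B)/n$. If the blocks have size at most $n/10$, the minimax Kullback--Leibler risk is of order $\Delta(\B)/n$, for every $p$. Each rate is attained by an estimator that does not depend on $\B$.
\end{corollary}

The upper bounds follow from Theorem~\ref{thH} and from Theorem~\ref{thKL}(ii) applied to two halves of the sample. In both cases we take $\nu=0$, $\kappa=\kappa_0$ and all permitted partitions.

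Theorem 3.2 in the arXiv version of \cite{DG18} states a lower bound of order $(D_\B/n)\log(p^2/D_\B)$ over a single model $F_\B$. That statement cannot hold in general: for $p/2$ known pairs, $\hat f_\B$ has risk at most $4p/n$ by \eqref{meanS} below. The logarithm is the price of not knowing the partition.

\section{Computing an optimal estimator}\label{Comp}

The estimators of Corollary~\ref{corMinimax} search through exponentially many partitions. We examine how far this can be avoided.

\subsection{Small blocks}
A \emph{fractional partition} is a family of weights $\pi_T\ge0$, indexed by nonempty sets, such that $\sum_{T\ni j}\pi_T=1$ for every $j$. A partition is identified with its indicator. Set
\[
c_T=-\frac1n\sum_{i=1}^n\log\phi_{\hat\Sigma_T}(\y_{i,T})+\kappa\frac{\Delta_T}n ,
\]
so that the criterion in \eqref{select} is $\sum_{T\in\B}c_T$.

\begin{theorem}\label{thLP}
Let $f^\star$ and $\kappa$ be as in Theorem~\ref{thKL}, and let $m\le n/(4\vee\log p)$ be a positive integer. Let $\hat\pi$ minimize $\sum_T\pi_Tc_T$ over the fractional partitions supported on sets of size at most $m$. Let $\hat f$ be the centered normal density with precision matrix $\sum_T\hat\pi_T\hat\Sigma_T^{-1}$, each term being padded with zeros. Then \eqref{oracle} holds, with the minimum taken over all partitions with blocks of size at most $m$.
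\end{theorem}

This is a linear program of size $p^{O(m)}$, and no rounding is needed.

\subsection{Large blocks}
Large blocks can be covered by small overlapping sets, which leads to a form of block thresholding (see \cite{CY12} for thresholding of fixed blocks). Fix an integer $\ell\ge2$. Consider weights $\pi_T\in[0,1]$ for $2\le|T|\le\ell$, and $u_{ij}\in[0,1]$ for $i<j$, subject to $u_{ij}\le\sum_{T\ni i,j}\pi_T$. Let $(\hat u,\hat\pi)$ minimize
\begin{equation}\label{cover}
\sum_{i<j}(1-u_{ij})S_{ij}^2+\frac{\kappa\lambda_M^2}n\sum_T\pi_T\Delta_T .
\end{equation}
Let $\tilde\Sigma$ be the symmetric matrix with unit diagonal and $\tilde\Sigma_{ij}=\hat u_{ij}S_{ij}$.

\begin{theorem}\label{thCover}
Let $f^\star=\phi_\Sigma$, where $\Sigma$ has unit diagonal and $\|\Sigma\|\le\lambda_M$. If $\kappa\ge\kappa_0$ and $\ell(\ell+\log p)\le n$, then
\[
\E\|\tilde\Sigma-\Sigma\|_F^2\le C\min_{\B}\Big\{\|\Sigma-\Sigma_\B\|_F^2+\frac{\kappa\lambda_M^2}n\Big(1+\Delta(\B)+\frac{D_\B\log p}\ell\Big)\Big\},
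\]
where the minimum is over all partitions.
\end{theorem}

Suppose that the spectrum of $\Sigma$ lies in $[\lambda_m,\lambda_M]$, as in \cite{DG18}. Clipping the eigenvalues of $\tilde\Sigma$ to this interval does not increase the Frobenius error. It yields the same inequality for the Kullback--Leibler loss, with constants depending on $\lambda_m$ and $\lambda_M$. The choice $\ell\asymp\log p$ then gives the optimal rate in time $p^{O(\log p)}$, as soon as $n\ge C\log^2p$.

\subsection{Limits of fast procedures}
Let $p\to\infty$, $n=p^5$ and $\log p\le k\le p^{1/10}$. Let $\mathcal C_k$ be the set of correlation matrices with spectrum in $[1/2,2]$ that differ from $I$ only within one block of size $k$. The minimax risk over $\mathcal C_k$ is of order $k^2/n$. We use the loss $\mathrm L(\Gamma,\Sigma)=1\wedge\|\Gamma-\Sigma\|_F^2$. For $\Sigma\in\mathcal C_k$ it is at most $C\dH^2(\phi_\Sigma,\phi_\Gamma)$, so the statements below carry over to the Hellinger and Kullback--Leibler losses of $\phi_\Gamma$.

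\begin{theorem}\label{thHard}
\emph{(a)} There is $\Sigma\in\mathcal C_k$ such that, with probability tending to one, every partition on the threshold path satisfies $\mathrm L(S_{\B_\lambda},\Sigma)\ge k^2\log(p)/(2n)$. This holds whichever diagonal is used for the estimator.

\emph{(b)} Let $1\le a\le\log p$, and suppose that an estimator satisfies $\E\,\mathrm L(\hat\Sigma,\Sigma)\le ak^2/n$ on $\mathcal C_k$. Let $q\le\exp(-42(a+\sqrt{a\log k}))$. Then a randomized test distinguishes the random graph $G(p,q)$ from $G(p,q)$ with a planted clique of size $k$, with total error at most $1/5+o(1)$. The test uses one call to the estimator and an expected polynomial number of real operations and Gaussian draws.
\end{theorem}

By (a), no penalty makes selection along the threshold path minimax. In (b), $a=o(\log p)$ allows $q=p^{-o(1)}$. Assume that no polynomial-time test detects such a clique for any $q=p^{-o(1)}$. Then no polynomial-time estimator has risk $o(k^2\log(p)/n)$, whereas \eqref{cover} with $\ell=2$ has risk $O(k^2\log(p)/n)$. This hypothesis is stronger than the usual one at $q=1/2$; see \cite[Section 4.1]{WX18} for its variants and the evidence for them.

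The exponent in Theorem~\ref{thCover} also matches the reduction. For $k=\lceil\log^2p\rceil$ and $a\ge\log\log p$, we may take $\log(1/q)\asymp a$. Exhaustive search for a clique then takes time $p^{O(\log(p)/a)}$, as does \eqref{cover} with $\ell\asymp\log(p)/a$. A similar trade-off is known for sparse principal components \cite{DKWB24}. Our reduction uses the ideas of \cite{BR13,MW15,BB19}.

\section{Discussion}\label{Disc}

The quantity $\Delta(\B)/n$ is both a sufficient penalty, for any data-dependent collection, and the minimax risk. Several points remain open. The absolute constants are not optimized, and we do not justify their calibration by the slope heuristic. The Kullback--Leibler minimax risk is determined only for blocks of size at most $n/10$, and we use sample splitting for blocks larger than $n/\log p$. The estimators of Section~\ref{Comp} need not be block-diagonal, and Theorem~\ref{thCover} uses a bound on the spectrum. Finally, the obstruction to polynomial time is conditional.

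\section{Appendix: Proofs}\label{Proofs}

Let $\psi(x)=x-1-\log x$, applied to matrices through their eigenvalues. Let $\rho(f,g)=-\log\int\sqrt{fg}$, so that $\dH^2=1-e^{-\rho}\le\KL/2$. If $\mu_1,\dots,\mu_p$ are the eigenvalues of $\Gamma^{-1}\Sigma$, then
\begin{equation}\label{formulas}
\KL(\phi_\Sigma,\phi_\Gamma)=\frac12\sum_i\psi(\mu_i),\qquad
\rho(\phi_\Sigma,\phi_\Gamma)=\frac12\sum_i\log\frac{1+\mu_i}{2\sqrt{\mu_i}} .
\end{equation}
Both are comparable to $\|\Sigma-\Gamma\|_F^2$ when the two spectra lie in a fixed compact subset of $(0,\infty)$. Moreover $\rho\ge c(1\wedge\sum_i(\mu_i^{-1}-1)^2)$, which gives the bound on $\mathrm L$ used in Section~\ref{Comp}.

Write $\Sigma=LL^\top$ with $L$ lower triangular with positive diagonal, and let $W=L^{-1}SL^{-\top}$. When $f^\star=\phi_\Sigma$, the matrix $nW$ is a standard Wishart matrix. For $H$ symmetric and $|\theta|\,\|H\|\le1/2$, we then have
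\begin{equation}\label{laplace}
\log\E\exp\Big(\frac{\theta n}2\tr H(W-I)\Big)=\frac n2\tr\psi(I-\theta H)\le\frac{n\theta^2}2\|H\|_F^2 .
\end{equation}

\subsection{Decomposition of the criterion over blocks}

For a nonempty set $T$, let $L_{T\cdot}$ be formed by the rows of $L$ indexed by $T$, and let $E_T$ be the coordinate projection on $T$. Define
\[
U_T=\Sigma_T^{-1/2}L_{T\cdot},\qquad M_T=U_T^\top U_T-E_T,\qquad
b_T=\frac12\log\det\Sigma_T-\sum_{j\in T}\log L_{jj}.
\]
For a fractional partition $\pi$, set $b(\pi)=\sum_T\pi_Tb_T$ and $\Delta(\pi)=\sum_T\pi_T\Delta_T$.

\begin{lemma}\label{local}
We have $\tr M_T=0$, $\|M_T\|\le1$ and $\|M_T\|_F^2\le4b_T$. Moreover,
\begin{equation}\label{bpi}
b(\pi)=\frac12\sum_T\pi_T\log\det\Sigma_T-\frac12\log\det\Sigma\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The rows of $U_T$ are orthonormal. Hence $M_T$ is the difference of two orthogonal projections of rank $|T|$, which gives the first two claims. Let $\sigma_i$ be the singular values of the square matrix $\Sigma_T^{-1/2}L_T$, formed by the columns of $U_T$ indexed by $T$. Since $L_T$ is triangular, $\prod_i\sigma_i=e^{-b_T}$. Therefore
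\[
\|M_T\|_F^2=2|T|-2\tr(U_T^\top U_TE_T)=2\sum_i(1-\sigma_i^2)\le-2\sum_i\log\sigma_i^2=4b_T .
\]
In particular $b_T\ge0$. Finally, $\sum_T\pi_T\sum_{j\in T}\log L_{jj}=\frac12\log\det\Sigma$.
\end{proof}

The inequality in \eqref{bpi} is the known fractional form of Hadamard's inequality \cite{MT10}. Under the assumptions of Theorem~\ref{thKL}, $b(\B)=\KL(\phi_\Sigma,\phi_{\Sigma_\B})=\KL(f^\star,F_\B)$ for every partition.

Let $W_T=U_TWU_T^\top=\Sigma_T^{-1/2}S_T\Sigma_T^{-1/2}$. In this subsection and the following ones, $W_T$ denotes this matrix and not a submatrix of $W$. Set
\[
\zeta_T=\tfrac12\tr(M_TW),\qquad r_T=\tfrac12\tr\psi(W_T),\qquad s_T=\tfrac12\tr\psi(W_T^{-1}),
\]
except that $r_T=s_T=0$ for singletons when $\nu=0$. Thus $s_T=\KL(\phi_{\Sigma_T},\phi_{\hat\Sigma_T})$. With $a_j=\frac12\log(2\pi)+\log L_{jj}+\frac12W_{jj}$, expanding the log-likelihood gives
\begin{equation}\label{decomp}
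c_T=b_T+\zeta_T-r_T+\kappa\frac{\Delta_T}n+\sum_{j\in T}a_j .
\end{equation}
The last term contributes the same amount to every fractional partition.

\begin{lemma}\label{dev}
Let $f^\star=\phi_\Sigma$, $t=|T|\le n/4$, $w_T=t^2+t\log p$ and $0<\epsilon\le1$. Then
\begin{align}
\E\Big(|\zeta_T|+r_T-\epsilon b_T-\frac{Cw_T}{\epsilon n}\Big)_+&\le\frac{Cp^{-t}}{\epsilon n},\label{devZ}\\
\E s_T&\le\frac{2t^2}n .\label{meanS}
\end{align}
If in addition $t\ge2$ and $t\log p\le n$, then
\begin{equation}\label{devS}
\E(s_T-Cw_T/n)_+\le Cp^{-t}/n .
\end{equation}
\end{lemma}

\begin{proof}
If $\E e^{\theta X}\le e^A$ with $\theta>0$, then $\E(X-(A+x)/\theta)_+\le e^{-x}/\theta$. We apply this with $x=t\log p$. By \eqref{laplace} and Lemma~\ref{local}, $\E\exp(\pm\epsilon n\zeta_T/2)\le\exp(n\epsilon^2b_T/2)$, which controls $|\zeta_T|$. To obtain \eqref{devZ}, it remains to show that
\begin{equation}\label{mgfR}
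\E e^{nr_T/2}\le e^{Ct^2}.
\end{equation}
By Bartlett's decomposition, $nW_T=RR^\top$ with $R$ lower triangular. Its entries are independent, standard normal below the diagonal, and $R_{jj}^2\sim\chi^2_{n-j+1}$. Hence
\[
2nr_T=\sum_{i>j}R_{ij}^2+n\sum_j\psi(R_{jj}^2/n).
\]
Each off-diagonal entry contributes a factor $\sqrt2$ to the expectation in \eqref{mgfR}. A diagonal entry with $n-u$ degrees of freedom, $0\le u\le n/4$, contributes
\[
(n/e)^{n/4}\,2^{-u/2}\,\frac{\Gamma(n/4-u/2)}{\Gamma(n/2-u/2)} .
\]
By Stirling's formula, the logarithm of this factor is $ng(u/n)+O(1)$, where
\[
g(v)=-\tfrac v2\log2+\tfrac{1-2v}4\log\tfrac{1-2v}4-\tfrac{1-v}2\log\tfrac{1-v}2 .
\]
Since $g(0)=0$ and $g$ is Lipschitz on $[0,1/4]$, the factor is at most $e^{C(u+1)}$. This proves \eqref{mgfR}.

Next, $\E W_T^{-1}=\frac n{n-t-1}I$, and $\E\log\det W_T\le0$ by Jensen's inequality. So $\E s_T\le\frac{t(t+1)}{2(n-t-1)}$, which gives \eqref{meanS}.

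For \eqref{devS}, let $\lambda$ be the smallest eigenvalue of $W_T$. For $2\le t\le n$, \cite[Proposition A.3]{HMT11} gives $\PP(\lambda\le v)\le\big(en\sqrt v/(n-t+1)\big)^{n-t+1}$. For $t\le n/4$ and $v\le1/14$, this is at most $(14v)^{3n/8}$. Let $v_0=e^{-8}/14$. Summing over dyadic intervals, we get $\E[\lambda^{-1}\mathbf 1_{\lambda<v_0}]\le Ce^{-3n}$. We have $\psi(1/x)\le\psi(x)/(1\wedge x)$ for all $x>0$, and $\psi(1/x)\le1/x$ for $x\le1$. Therefore
\[
s_T\le r_T/v_0+t\lambda^{-1}\mathbf 1_{\lambda<v_0}.
\]
The first term is controlled by \eqref{mgfR}. The second has mean at most $Cne^{-3n}\le Cp^{-t}/n$, because $p^t\le e^n$.
\end{proof}

\subsection{Oracle inequality: proof of Theorems \ref{thKL} and \ref{thLP}}

Let $\hat\pi$ and $\pi$ be two fractional partitions, both possibly random, supported on sets of size at most $n/4$ and such that $\sum_T\hat\pi_Tc_T\le\sum_T\pi_Tc_T$. Write $\pen(\pi)=\kappa\Delta(\pi)/n$ and $\delta_T=|\hat\pi_T-\pi_T|\le1$. By \eqref{decomp},
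\[
b(\hat\pi)+\pen(\hat\pi)\le b(\pi)+\pen(\pi)+\sum_T\delta_T(|\zeta_T|+r_T).
\]
For $|T|\ge2$ we have $w_T\le4\Delta_T$. For singletons, the constraint at $j$ gives $\delta_{\{j\}}\le\sum_{T\ni j,\,|T|\ge2}(\hat\pi_T+\pi_T)$, and $|T|w_{\{j\}}\le w_T$. Hence
\[
\sum_T\delta_Tw_T\le8\big(\Delta(\hat\pi)+\Delta(\pi)\big).
\]
Since $b_T\ge0$, we also have $\sum_T\delta_Tb_T\le b(\hat\pi)+b(\pi)$. Let $\Xi$ be the sum, over all $T$ with $|T|\le n/4$, of the positive parts in \eqref{devZ}. It does not depend on $\hat\pi$ or $\pi$, and $\E\Xi\le C/(\epsilon n)$ because $\sum_Tp^{-|T|}\le e-1$. For an absolute constant $C_1$, we obtain
\[
\sum_T\delta_T(|\zeta_T|+r_T)\le\epsilon\big(b(\hat\pi)+b(\pi)\big)+\frac{C_1}{\epsilon n}\big(\Delta(\hat\pi)+\Delta(\pi)\big)+\Xi .
\]
Take $\kappa_0\ge16C_1$ and $\epsilon=4C_1/\kappa\le1/4$. Rearranging and dividing by $1-\epsilon$ yields
\begin{equation}\label{pathwise}
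b(\hat\pi)+\tfrac34\pen(\hat\pi)\le\Big(1+\frac{\kappa_0}\kappa\Big)b(\pi)+2\pen(\pi)+\tfrac43\Xi,
\qquad\E\Xi\le\frac{C\kappa}n .
\end{equation}

We now bound the loss. Let $\Gamma^{-1}=\sum_T\hat\pi_T\hat\Sigma_T^{-1}$, with terms padded with zeros. This matrix is positive definite, and $\phi_\Gamma=\hat f_{\hB}$ when $\hat\pi$ is the partition $\hB$. Apply \eqref{bpi} to $\Gamma$, and then $\log x\le x-1$:
\[
\log\det\Gamma\le\sum_T\hat\pi_T\log\det\Gamma_T
\le\sum_T\hat\pi_T\big(\log\det\hat\Sigma_T+\tr(\hat\Sigma_T^{-1}\Gamma_T)-|T|\big).
\]
The last two terms sum to $\tr(\Gamma^{-1}\Gamma)-p=0$. Substituting into $2\KL(\phi_\Sigma,\phi_\Gamma)=\tr(\Gamma^{-1}\Sigma)-p+\log\det\Gamma-\log\det\Sigma$ gives
\begin{equation}\label{loss}
\KL(\phi_\Sigma,\phi_\Gamma)\le b(\hat\pi)+\sum_T\hat\pi_Ts_T .
\end{equation}
By \eqref{meanS}, the singletons contribute at most $2\nu p/n$ to the mean of the last sum. In Theorem~\ref{thKL}(i) and Theorem~\ref{thLP}, \eqref{devS} shows that the other sets contribute at most $C\,\E\Delta(\hat\pi)/n+C/n$. In Theorem~\ref{thKL}(ii), \eqref{loss} holds with $s_T$ computed from the second sample. Conditioning on the first sample and using \eqref{meanS} gives the same bound. For $\kappa_0$ large, this bound is at most $\frac34\E\pen(\hat\pi)+C/n$. We conclude by applying \eqref{pathwise} to the partition $\pi$ that attains the minimum in \eqref{oracle}. \qed

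\subsection{Arbitrary densities: proof of Theorem \ref{thH}}

Let $\omega(v)=16(\sqrt v+v)$. For a $d$-dimensional linear space $\mathcal L$ of symmetric matrices, set
\[
N(\mathcal L)=\sup\{\tr H(W-I):H\in\mathcal L,\ \|H\|_F\le1\}.
\]
Suppose first that the sample is drawn from $\phi_\Sigma$. For a fixed $H$ with $\|H\|_F\le1$, \eqref{laplace} with $\theta=\frac12\wedge\sqrt{2x/n}$ shows that $\tr H(W-I)$ exceeds $\omega(x/n)/2$ with probability at most $e^{-x}$. The unit ball of $\mathcal L$ has a $\frac12$-net of size at most $5^d$, so
\begin{equation}\label{net}
\PP\big(N(\mathcal L)>\omega(x/n)\big)\le e^{2d-x}.
\end{equation}

Now let $f^\star$ be arbitrary. We may assume that it is at finite divergence from some normal density, for otherwise there is nothing to prove. Then $\Sigma=\E\,\y_1\y_1^\top$ is finite and positive definite. With $K_0=\KL(f^\star,\phi_\Sigma)$, we have
\begin{equation}\label{pyth}
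\KL(f^\star,\phi_\Gamma)=K_0+\KL(\phi_\Sigma,\phi_\Gamma)\quad\text{for every }\Gamma .
\end{equation}

Let $\mathcal L_\B$ be the span of the matrices $L^\top\Gamma^{-1}L-I$ for $\phi_\Gamma\in F_\B$, and let $N_\B=N(\mathcal L_\B)$. The dimension of $\mathcal L_\B$ is at most $3D_\B+\nu p+1$. Let $V$ be the smallest $v\ge0$ such that
\[
N_\B\le\omega\big((6\Delta(\B)+2\nu p+2+v)/n\big)\quad\text{for all partitions }\B .
\]
A partition with $p-u$ blocks is determined by a spanning forest with $u$ edges, so there are at most $p^{2u}$ of them. Under $\phi_\Sigma$, \eqref{net} therefore gives $\PP(V>v)\le\sum_{u\ge0}p^{-u}e^{-v}\le2e^{-v}$, and $\E e^{V/2}\le3$. By the Donsker--Varadhan inequality, under $f^\star$,
\begin{equation}\label{DV}
\E V\le2nK_0+2\log3 .
\end{equation}

The rest of the argument is deterministic. Let $R=(2\nu p+2+V)/n$, and choose an absolute constant $c_0$ with $\omega(2c_0)\le1/8$. Suppose that $R\le c_0$ and $\kappa_0\ge6/c_0$. Then every $\B$ with $\pen(\B)\le1$ satisfies $N_\B\le1/8$ and $N_\B^2\le C(\Delta(\B)/n+R)$. For $f=\phi_\Gamma\in F_\B$, put $H=L^\top\Gamma^{-1}L-I$ and $J=\KL(\phi_\Sigma,f)=\frac12\tr\psi(I+H)$. We have
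\[
\gamma_n(f)-\gamma_n(\phi_\Sigma)=J+\tfrac12\tr H(W-I).
\]
Since $\psi(1+h)\ge h^2/(2+2|h|)$, we have $\|H\|_F^2\le4J(1+\|H\|_F)$, and so $\|H\|_F\le2\sqrt J+4J$. It follows that
\[
\tfrac12|\tr H(W-I)|\le N_\B(\sqrt J+2J)\le J/2+N_\B^2 .
\]
Apply this to $\hat f$ and to any $f\in F_\B$, where $\B\in\cB$ and $\pen(\B)\le1$. By the definition of $\hB$,
\[
\tfrac12\KL(\phi_\Sigma,\hat f)+\pen(\hB)-N_{\hB}^2\le\tfrac32\KL(\phi_\Sigma,f)+\pen(\B)+N_\B^2 .
\]
For $\kappa_0$ large, this implies
\[
\dH^2(\phi_\Sigma,\hat f)\le C\big(\KL(\phi_\Sigma,F_\B)+\pen(\B)+R\big).
\]
This last inequality is trivial if $R>c_0$ or $\pen(\B)>1$, so it always holds, for every $\B\in\cB$. The theorem follows from $\dH^2(f^\star,\hat f)\le K_0+2\dH^2(\phi_\Sigma,\hat f)$, \eqref{pyth} and \eqref{DV}. Nothing changes if $F_\B$ is replaced by a subset. \qed

\subsection{Minimax lower bound: proof of Theorem \ref{thLow}}

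The loss $\KL$ is not a distance and $\hat f$ may be a mixture. We therefore use an information argument in the style of \cite{HO97,YB99}.

\begin{lemma}\label{fano}
Let $M\ge2$ and $c_1>0$. Let $f_0,\dots,f_M$ be normal densities such that $n\KL(f_i,f_0)\le\frac1{16}\log M$ and $n\rho(f_i,f_j)\ge c_1\log M$ for all distinct $i,j\ge1$. Then, over $\{f_1,\dots,f_M\}$, every estimator has maximal Kullback--Leibler risk at least $c'\log(M)/n$ and maximal squared Hellinger risk at least $c'(1\wedge\log(M)/n)$, where $c'>0$ depends only on $c_1$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be uniform on $\{1,\dots,M\}$, and let $I_N$ be the mutual information between $\vartheta$ and $N$ observations from $f_\vartheta$. Then $I_n\le\frac1{16}\log M$. By Fano's inequality, every test of $\vartheta$ from $n$ observations errs with probability at least $1/10$. The Hellinger bound follows from the triangle inequality.

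Now let $N=n(1+\lceil4/c_1\rceil)$, and let $\Lambda_j$ be the likelihood ratio of $f_j$ to $f_\vartheta$ for $N$ observations. By Jensen's inequality,
\[
\log M-I_N=\E\log\sum_j\Lambda_j\le2\log\sum_j\E\sqrt{\Lambda_j}\le2\log(1+M^{-3})\le\tfrac12\log M .
\]
The Bayes Kullback--Leibler risk from $n$ observations is minimized by the predictive density, and equals $I_{n+1}-I_n$. These increments are nonincreasing, because conditioning reduces entropy. The risk is therefore at least $(I_N-I_n)/(N-n)\ge c'\log(M)/n$.
\end{proof}

We may assume that $D_\B\ge1$ and that the blocks have size at most $n$. Indeed, if a block is larger, we refine $\B$ into blocks of size at most $n$, one of them of size exactly $n$. The class becomes smaller and still has $\Delta\ge n$, which is enough for the Hellinger bound. We treat the two terms of \eqref{Delta} separately, with $f_0=\phi_I$.

\textbf{First term: the covariances.} We use sign perturbations, as in \cite{DMR20}. Consider the symmetric matrices $A$ with entries $\pm1$ at off-diagonal positions inside the blocks of $\B$, and zeros elsewhere. For an absolute constant $C_0\ge1$, at least half of the sign patterns on a block $T$ satisfy $\|A_T\|\le C_0\sqrt{|T|}$ \cite[Corollary 4.4.8]{Vs18}, and all of them do if $|T|=2$. So at least $2^{D_\B/2}$ matrices satisfy $\|A\|\le C_0\sqrt n$. A Hamming ball of radius $D_\B/20$ contains at most $2^{0.3D_\B}$ patterns. We can thus choose $M$ of these matrices, with $2^{D_\B/5}\le M\le2^{D_\B}$, that differ pairwise in more than $D_\B/20$ signs. Take $\Sigma=I+\eta A/\sqrt n$ with $\eta$ a small absolute constant. The spectra lie in $[1/2,2]$. By \eqref{formulas}, $n\KL(f_i,f_0)\le C\eta^2D_\B$ and $n\rho(f_i,f_j)\ge c\eta^2D_\B$. Lemma~\ref{fano} gives the bounds with $D_\B$ in place of $\Delta(\B)$. Since $p-K\le D_\B$, this settles the case $p<64$.

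\textbf{Second term: the partition.} Let $p\ge64$ and $m=\lceil(p-K)/2\rceil$. Since $m\le\sum_{T\in\B}\lfloor|T|/2\rfloor$, every matching with $m$ edges fits inside the blocks of some partition with the same block sizes as $\B$. Let $j=\lceil m/2\rceil$. A uniformly random matching with $m$ edges contains $j$ given disjoint edges with probability
\[
\prod_{i=0}^{j-1}\frac{m-i}{\binom{p-2i}2}\le\prod_{i=0}^{j-1}\frac1{p-2i-1}\le\Big(\frac2p\Big)^j .
\]
It therefore shares at least $j$ edges with a given matching with probability at most $2^m(2/p)^j\le(8/p)^j\le p^{-m/4}$. A greedy choice gives $M$ matchings, with $p^{m/4}\le M\le p^{2m}$, any two of which share fewer than $m/2$ edges.

To each matching we associate the correlation matrix with entry $r$ on its edges and zero on the other pairs, where
\[
J:=-\tfrac12\log(1-r^2)=\frac{\log p}{64n}.
\]
Then $n\KL(f_i,f_0)=nmJ\le\frac1{16}\log M$. If $\log p\le n$, the spectrum lies in $[1/2,2]$.

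Consider two of the matchings. More than $m/2$ edges of the first are absent from the second, and each is joined by edges of the second to at most two others. We can therefore choose at least $m/6$ of them whose endpoints span no edge of the second matching. On these coordinates, one law is a product of correlated pairs and the other is standard normal. By concavity of the logarithm, each pair contributes
\[
\tfrac12\log(1-r^2/4)-\tfrac14\log(1-r^2)\ge J/4
\]
to $\rho$. Taking marginals does not increase $\rho$, so $n\rho(f_i,f_{i'})\ge nmJ/24\ge c\log M$ for $i\ne i'$. Lemma~\ref{fano} gives the bounds with $(p-K)\log p$ in place of $\Delta(\B)$. \qed

\subsection{Fractional covers: proof of Theorem \ref{thCover}}

Let $Z=S-\Sigma$ and $2\le t=|T|\le\ell$. We have $\|Z_T\|_F\le\lambda_M\|W_T-I\|_F$. Apply \eqref{net} in dimension $t$, to the space of all symmetric matrices, with $x=2w_T+v$. Since $w_T\le n$,
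\[
\PP\big(\|Z_T\|_F^2>C\lambda_M^2(w_T+v+v^2)/n\big)\le p^{-t}e^{-v}\qquad(v\ge0).
\]
Hence $\Xi=\sum_T(\|Z_T\|_F^2-C\lambda_M^2\Delta_T/n)_+$ has mean at most $C\lambda_M^2/n$. For a feasible pair $(u,\pi)$, define
\[
\beta(u)=\sum_{i<j}(1-u_{ij})\Sigma_{ij}^2,\qquad
\sigma(u)=\sum_{i<j}u_{ij}Z_{ij}^2,\qquad
Q(\pi)=\frac{\lambda_M^2}n\sum_T\pi_T\Delta_T .
\]
The constraints give $\sigma(u)\le\sum_T\pi_T\|Z_T\|_F^2\le CQ(\pi)+\Xi$. By optimality,
\[
\beta(\hat u)+\kappa Q(\hat\pi)\le\beta(u)+\kappa Q(\pi)+\sum_{i<j}(\hat u_{ij}-u_{ij})(2\Sigma_{ij}Z_{ij}+Z_{ij}^2).
\]
We have $|2\Sigma_{ij}Z_{ij}+Z_{ij}^2|\le\frac12\Sigma_{ij}^2+3Z_{ij}^2$, and $|\hat u_{ij}-u_{ij}|$ is bounded both by $(1-\hat u_{ij})+(1-u_{ij})$ and by $\hat u_{ij}+u_{ij}$. The last sum is therefore at most $\frac12(\beta(\hat u)+\beta(u))+3(\sigma(\hat u)+\sigma(u))$. By convexity of the square, and for $\kappa_0$ large,
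\[
\tfrac12\|\tilde\Sigma-\Sigma\|_F^2\le\beta(\hat u)+\sigma(\hat u)\le C\big(\beta(u)+\kappa Q(\pi)+\Xi\big).
\]

Given $\B$, let $u$ be the indicator of the pairs inside its blocks, so that $\beta(u)=\frac12\|\Sigma-\Sigma_\B\|_F^2$. Give weight one to each block of size between $2$ and $\ell$. In a block of size $t>\ell$, give weight $1/\binom{t-2}{\ell-2}$ to each subset of size $\ell$. This is feasible, and such a block contributes
\[
\frac{\binom t2}{\binom\ell2}\Big(\binom\ell2+(\ell-1)\log p\Big)=\binom t2\Big(1+\frac{2\log p}\ell\Big)
\]
to $\sum_T\pi_T\Delta_T$. The theorem follows. \qed

\subsection{Fast procedures: proof of Theorem \ref{thHard}}

Let $|U|=k$, let $A_U$ be the adjacency matrix of the clique on $U$, and let $\Sigma=I+\mu A_U/\sqrt n$ with $0\le\mu^2\le80\log p$. For large $p$, this matrix belongs to $\mathcal C_k$. Let $G$ be a symmetric matrix with independent centered normal entries, of variance $1$ above the diagonal and $2$ on it. We claim that, uniformly in $U$ and $\mu$,
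\begin{equation}\label{goe}
\mathrm{TV}\big(\sqrt n(S-I),\ \mu A_U+G\big)\to0 .
\end{equation}
The matrix $\sqrt n(S-I)$ has the law of $\mu A_U+\Sigma^{1/2}\sqrt n(W-I)\Sigma^{1/2}$. By \cite[Theorem 4]{BDER16}, $\mathrm{TV}(\sqrt n(W-I),G)\to0$ whenever $n/p^3\to\infty$. The law of $G$ is isotropic on the space of symmetric matrices. On this space, the map $X\mapsto\Sigma^{1/2}X\Sigma^{1/2}$ has eigenvalues $\sqrt{\lambda_i\lambda_j}$, $i\le j$, where the $\lambda_i$ are the eigenvalues of $\Sigma$. By \eqref{formulas}, the divergence between the laws of $\Sigma^{1/2}G\Sigma^{1/2}$ and $G$ is at most $Cp^2k^2\mu^2/n\to0$. Pinsker's inequality gives \eqref{goe}.

\textbf{Part (a).} Take $\mu^2=\log p$. By \eqref{goe}, we may replace $\sqrt nS_{ij}$, $i<j$, by the entries of $\mu A_U+G$. Call an entry large if its absolute value exceeds $\sqrt{3\log p}$. The expected number of large entries with an index in $U$ is at most $2kp^{-1/2}+2k^2p^{-(\sqrt3-1)^2/2}\to0$. The number of large entries with no index in $U$ is binomial, with mean of order $\sqrt{p/\log p}\gg k^2$. So, with probability tending to one, there are none of the first kind and at least $k^2$ of the second.

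On this event, if $\lambda\ge\sqrt{3\log(p)/n}$, all the variables of $U$ are singletons of $\B_\lambda$, and the squared error is at least $k(k-1)\log(p)/n$. For smaller $\lambda$, all large entries are kept, and the squared error is at least $3k^2\log(p)/n$.

\textbf{Part (b).} Take $\mu^2=80a$. Let $P=N(0,1)$, and let $P_1$ be $N(\mu,1)$ conditioned on $(-\infty,\mu+\sqrt{6\log k}]$. Then
\[
q\,\frac{dP_1}{dP}\le2q\exp\big(\mu^2/2+\mu\sqrt{6\log k}\big)\le\frac12 .
\]
Thus $P_0=(P-qP_1)/(1-q)$ is a probability measure, and $P_0$ and $P_1$ can both be sampled by rejection. Given a graph, build a symmetric matrix $Y$ by drawing $Y_{ij}$ independently from $P_1$ for edges, from $P_0$ for non-edges, and from $N(0,2)$ on the diagonal. Under $G(p,q)$, $Y$ has the law of $G$. If a clique is planted on $U$, the law of $Y$ is within $k^2\cdot k^{-3}$ of that of $\mu A_U+G$ in total variation.

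If $\tilde S=I+Y/\sqrt n$ is not positive definite, decide arbitrarily. Otherwise, form the data matrix $\sqrt n\,O\tilde S^{1/2}$, where $O$ is a uniformly random $n\times p$ matrix with orthonormal columns. This is the conditional law of a centered Gaussian sample given $S=\tilde S$, whatever the covariance. By \eqref{goe}, the resulting data are within $o(1)$ in total variation of a sample from $\phi_I$ in the first case, and from $\phi_\Sigma$ in the second.

Compute $\hat\Sigma$ from these data, and declare a clique if $\|\hat\Sigma-I\|_F^2\ge k(k-1)\mu^2/(4n)$. Since $\|\Sigma-I\|_F^2=k(k-1)\mu^2/n$, an error of either kind requires a loss of at least $k(k-1)\mu^2/(4n)$. By Markov's inequality, each error has probability at most $8a/\mu^2+o(1)=1/10+o(1)$. \qed

\end{document}
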